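\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\lind}{\operatorname{l-ind}}
\newcommand{\sind}{\operatorname{s-ind}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Index and area of special Lagrangian $T^2$-cones]
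{Elementary bounds for the index and area of special Lagrangian $T^2$-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Haskins on special Lagrangian
$T^2$-cones in $\C^3$: the Clifford cone is the only stable one, and the
Legendrian index, the stability index and the area are bounded below by linear
functions of the spectral curve genus.

Uniqueness follows from one test function, a derivative of the immersion. The
lower bounds follow from one eigenfunction with many singular zeros, by two
integrations by parts. No use is made of conformal area, nodal domains or heat
kernels, and the area bound is slightly improved.
\end{abstract}

\maketitle

\section{Introduction}

Isolated singularities of special Lagrangian (SLG) $3$-folds are modelled on SLG
cones in $\C^3$. The link of such a cone is a minimal Legendrian surface in
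$S^5$. Links which are $2$-tori are plentiful \cite{mcintosh,carberry}, and each
has a spectral curve, of even genus $2d$. In Joyce's theory \cite{joyce}, how
often a cone should occur as a singularity is governed by the small eigenvalues
of the Laplacian $\Delta$ of its link.

Let $C$ be an SLG $T^2$-cone with link $\Sigma$. Its \emph{Legendrian index}
$\lind$ is the number of eigenvalues of $\Delta$ in $(0,6)$, counted with
multiplicity. Let $m$ be the multiplicity of the eigenvalue $6$, and let $G$ be
the stabilizer of $C$ in $\SU(3)$. The \emph{stability index} is the number of
eigenvalues in $[0,6]$ minus $1+6+(8-\dim G)$, that is,
\begin{equation}\label{sind}
\sind=(\lind-6)+(m-8+\dim G).
\end{equation}
The cone is \emph{stable} if $\lind=6$ and \emph{strictly stable} if $\sind=0$.
The basic example is the cone on the \emph{Clifford torus}
\[
\{\,\zeta\in S^5:\ |\zeta_1|=|\zeta_2|=|\zeta_3|,\ \ \zeta_1\zeta_2\zeta_3>0\,\}.
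\]

We reprove the three general theorems of \cite{haskins}, which are Theorems A, C
and D there. Links are allowed to be immersed.

\begin{mtheorem}[Uniqueness of the stable cone]\label{thm:stable}
Every minimal Legendrian $2$-torus in $S^5$ has $\lind\ge6$, with equality
exactly when it is unitarily equivalent to the Clifford torus. Up to $\SU(3)$,
the cone on the Clifford torus is the only strictly stable SLG $T^2$-cone.
\end{mtheorem}

\begin{mtheorem}[Index and spectral curve genus]\label{thm:index}
An SLG $T^2$-cone of spectral curve genus $2d\ge2$ satisfies
\[
\lind\ge\max\left\{\lceil \tfrac12d\rceil,\,7\right\},\qquad
\sind\ge\max\left\{\lceil\tfrac32d-8\rceil,\,d-1\right\}.
\]
\end{mtheorem}

\begin{mtheorem}[Area and spectral curve genus]\label{thm:area}
The link of an SLG $T^2$-cone of spectral curve genus $2d$ satisfies
\[
\Area(\Sigma)\ge\tfrac13(d+4)\pi.
\]
\end{mtheorem}

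\noindent
In \cite{haskins} the last two theorems are stated for $d\ge3$, and the area
bound is $\frac13d\pi$.

The original proof of Theorem \ref{thm:stable} quotes the theory of minimal
immersions by first eigenfunctions \cite{montiel,elsoufi}, the classification of
flat minimal Legendrian tori, and the Yang--Yau inequality \cite{yangyau}.
Theorem \ref{thm:index} is obtained there from Nadirashvili's multiplicity bound
\cite{nadir}. The area bound is then deduced from the index estimate and the
heat kernel comparison of Cheng, Li and Yau \cite{cly}.

None of these results is needed here. For Theorem \ref{thm:stable} we insert a
derivative of the immersion into the Rayleigh quotient, and then compare Fourier
coefficients. For the other two theorems we let $\delta(f)$ be the sum of
$(\text{order of vanishing})-1$ over the zeros of an eigenfunction $f$. We find
one $f$ with $\Delta f=6f$ such that
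\begin{equation}\label{chain}
\frac{d+4}{2}\ \le\ \delta(f)\ \le\
\min\Big\{\lind+2,\ \frac{3}{2\pi}\Area(\Sigma)\Big\}.
\end{equation}
Each upper bound comes from an integration by parts, and neither depends on the
other. Apart from standard facts, the only result we quote is McIntosh's
description of tori by spectral data. It is what gives the genus its meaning,
and it is also the starting point in \cite{haskins}.

Several of the ideas have earlier sources. Proposition \ref{prop:flat} is due to
Montiel and Ros \cite{montiel}, and our proof is a linearization of their
argument. It uses the conformal vector fields of the sphere in the manner of
Simons \cite{simons}; see also Karpukhin \cite{karpukhin}. The classification of
flat tori goes back to \cite{loy}. Producing an eigenfunction which vanishes to
high order is the method of Cheng \cite{cheng} and Besson \cite{besson}. The area
estimate in \eqref{chain} is a case of Dong's estimate for singular zeros
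\cite{dong}, and we include its short proof. The index estimate in \eqref{chain}
is classically derived from Courant's theorem and Euler's formula. We derive it
from elliptic functions instead. We have not seen this proof elsewhere, although
counting test sections by Riemann--Roch is familiar from index estimates such as
\cite{ejiri}. Chen, Long and Zhang \cite{clz} recently obtained sharp
multiplicity bounds on the sphere, also from the common zeros of a pair of
eigenfunctions, but by means of Moutard transformations.

In \S\ref{sec:cones} we collect the basic geometry of the link, and in
\S\ref{sec:stable} we prove Theorem \ref{thm:stable}. In \S\ref{sec:laplacian} we
study $\delta(f)$ for a general metric on a torus. Theorems \ref{thm:index} and
\ref{thm:area} are deduced in \S\ref{sec:genus}.

\section{The differential and spectral geometry of the link}\label{sec:cones}

\subsection{Minimal Legendrian tori}
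We parametrize the link by a conformal immersion $F:T=\C/\Lambda\to S^5$. Write
$z=x+iy$, and let $g=\rho\,|dz|^2$ be the induced metric, $K$ its curvature and
\[
\Delta=-\rho^{-1}(\partial_x^2+\partial_y^2)=-4\rho^{-1}\partial_z\partial_{\bar z}
\]
its Laplacian. Integrals are taken with respect to the area form of $g$ unless
$dx\,dy$ is written. The real inner product of $\C^3$ is $\ip{\cdot}{\cdot}$.

Minimality means that $\Delta F=2F$. It implies that $F$ is real analytic and,
by the Gauss equation, that $K\le1$. The Legendrian condition is
$\ip{dF}{iF}=0$. It implies that for an oriented orthonormal frame $e_1,e_2$ the
matrix
\[
U=(F,\ e_1F,\ e_2F)
\]
is unitary. A Legendrian immersion is minimal exactly when the phase
$\det U=e^{i\theta}$ is constant \cite[\S III.2]{hl}, and its cone is SLG when
$\det U=1$.

Split a constant vector $a\in\C^3$ along $F$ as
\[
a=\psi F+a^T+a^N,\qquad \psi=\ip{a}{F},\qquad a^T=dF(\nabla\psi),
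\]
where $a^N$ is normal to the surface in $S^5$.

\begin{lemma}\label{lem:full}
If $a^N\equiv0$ then $a=0$. The six real coordinates of $F$ are linearly
independent. In particular $\lind\ge6$, and equality implies $\lambda_1=2$.
\end{lemma}

\begin{proof}
If $a^N\equiv0$ then $\Hess\psi=-\psi g$. So $\nabla\psi$ is a conformal vector
field on $\C/\Lambda$, and is therefore constant. It vanishes at a maximum of
$\psi$, hence everywhere. Since $\Delta\psi=2\psi$ we get $\psi=0$, and so $a=0$.

If $\ip{b}{F}\equiv0$, then $b$ is orthogonal to the Lagrangian $3$-plane spanned
by $F,F_x,F_y$. Hence $ib$ lies in that plane, so $(ib)^N\equiv0$ and $b=0$.
Thus the eigenvalue $2$ has multiplicity at least $6$.
\end{proof}

\subsection{Legendrian variations}
Write $E=\ker(\Delta-6)$, so that $m=\dim E$. The following computation is
standard.

\begin{lemma}\label{lem:variation}
Let $V$ be the variation field of a smooth family of minimal Legendrian
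immersions through $F$, and put $f=\frac12\ip{V}{iF}$. Then
$6f-\Delta f=\dot\theta$ is constant, so $f\in E\oplus\R$. If $f=0$ then $V$ is
tangent to $F$.
\end{lemma}

\begin{proof}
Differentiating $\ip{dF}{iF}=0$ gives $\ip{V}{i\,dF}=df$. Hence
\[
V=2f\,iF+i\,dF(\nabla f)+dF(W)
\]
for some vector field $W$ on $T$. Next,
\[
\dot\theta=\Imag\operatorname{tr}(U^*\dot U)
=\ip{V}{iF}+\sum_j\ip{e_jV}{i\,e_jF}.
\]
The three terms of $V$ contribute $6f$, $-\Delta f$ and $d\theta(W)=0$
respectively.
\end{proof}

For $V=AF$ with $A\in\mathfrak{su}(3)$ we have $\dot\theta=0$, so $f\in E$. If
this $f$ vanishes then $AF$ is tangent, and $A$ lies in the Lie algebra of $G$.
Therefore
\begin{equation}\label{moment}
m\ge8-\dim G.
\end{equation}

\section{Stable cones}\label{sec:stable}

\begin{prop}\label{prop:flat}
If $\lambda_1=2$ then $\rho$ is constant.
\end{prop}

\begin{proof}
Consider the $\C^3$-valued function
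\[
Y=F_x+a-\psi F=F_x+a^T+a^N.
\]
The linear map $a\mapsto\int(a-\psi F)$ is invertible, because its pairing with
$a\ne0$ is $\int(|a|^2-\psi^2)>0$. So we can choose $a$ with $\int Y=0$.

Differentiating $F_{xx}+F_{yy}=-2\rho F$ gives $(\Delta-2)F_x=2(\rho_x/\rho)F$.
The product rule gives $\Delta(\psi F)=4\psi F-2a^T$. Hence
\begin{equation}\label{LY}
(\Delta-2)Y=(2\rho_x/\rho-4\psi)F-2a^N,
\end{equation}
and so
\[
\int\ip{(\Delta-2)Y}{Y}=-2\int|a^N|^2.
\]
Since $\int Y=0$ and $\lambda_1=2$, the left side is nonnegative, and it vanishes
only if $(\Delta-2)Y=0$. Thus $a^N\equiv0$ and $(\Delta-2)Y=0$. Lemma
\ref{lem:full} gives $a=0$, and then \eqref{LY} gives $\rho_x=0$. In the same way
$\rho_y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Suppose $\lind=6$. By Lemma \ref{lem:full} and Proposition \ref{prop:flat} we
have $\lambda_1=2$, and we may rescale $z$ so that $\rho=1$. Identify $\C$ with
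$\R^2$ and put $\Gamma=\{\xi:\xi\cdot\Lambda\subset2\pi\Z\}$. The eigenvalues of
$\Delta$ are the numbers $|\xi|^2$, $\xi\in\Gamma$. So
\[
F=\sum_{\xi\in S}c_\xi e^{i\xi\cdot z},\qquad 0\ne c_\xi\in\C^3,
\]
where $S\subset\Gamma$ lies on the circle $|\xi|^2=2$. The identity $UU^*=I$
reads
\[
\sum_{\xi,\eta\in S}(1+\xi\cdot\eta)\,c_\xi c_\eta^*\,e^{i(\xi-\eta)\cdot z}=I.
\]
For distinct points $\xi,\eta$ of the circle, the only pairs on the circle with
difference $\xi-\eta$ are $(\xi,\eta)$ and $(-\eta,-\xi)$. The frequency $2\xi$
thus shows that $S$ does not contain both $\xi$ and $-\xi$. The frequency
$\xi-\eta$ then shows that $\xi\cdot\eta=-1$ for all distinct $\xi,\eta\in S$. So
the elements of $S$ make angles $2\pi/3$ with each other, and there are at most
three. The constant term is $3\sum c_\xi c_\xi^*=I$. Hence there are exactly
three, and the vectors $\sqrt3\,c_\xi$ form a unitary basis. In that basis
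\[
F=\tfrac1{\sqrt3}\big(e^{i\xi_1\cdot z},e^{i\xi_2\cdot z},e^{i\xi_3\cdot z}\big),
\qquad \xi_1+\xi_2+\xi_3=0.
\]
Every point of the plane is at distance less than $\sqrt2$ from the triangular
lattice $\Gamma_0=\Z\xi_1+\Z\xi_2\subset\Gamma$. If $\Gamma\neq\Gamma_0$, then
$\Gamma$ would contain a vector with $0<|\xi|^2<2$, contrary to $\lambda_1=2$. So
$\Gamma=\Gamma_0$, and $F$ is an embedding onto the Clifford torus.

Conversely, the eigenvalues of the Clifford torus are $2(p^2-pq+q^2)$ with
$p,q\in\Z$, which gives $\lind=m=6$. Its group $G$ contains the diagonal matrices
of $\SU(3)$ and acts faithfully by isometries of a $2$-torus. So $\dim G=2$ and
$\sind=0$.

Finally, both brackets in \eqref{sind} are nonnegative, by Lemma \ref{lem:full}
and \eqref{moment}. So a strictly stable cone has $\lind=6$, and is the image of
the Clifford cone under some $A\in\Un(3)$. As both cones are SLG, $\det A=\pm1$.
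The Clifford cone is preserved by exchanging two coordinates, so we may take
$\det A=1$.
\end{proof}

\section{The geometry of the Laplacian on a $2$-torus}\label{sec:laplacian}

In this section $g=\rho|dz|^2$ is any real analytic metric on $T=\C/\Lambda$, and
$\lambda>0$ is an eigenvalue of $\Delta$. Eigenfunctions are real and not
identically zero. Suppose that a $\lambda$-eigenfunction $f$ vanishes to order
$k=k_p\ge1$ at $p$. Its lowest Taylor term is harmonic, so with $z$ centred at
$p$ and $r=|z|$,
\begin{equation}\label{taylor}
f=\Real(cz^k)+O(r^{k+1}),\qquad c\ne0.
\end{equation}
This expansion may be differentiated. We call the zero $p$ \emph{singular} if
$k_p\ge2$. By \eqref{taylor} there are finitely many singular zeros, and we put
\[
\delta(f)=\sum_{f(p)=0}(k_p-1).
\]

\subsection{Singular zeros and multiplicity}

\begin{lemma}\label{lem:exist}
If $\lambda$ has multiplicity $\mu$, then some $\lambda$-eigenfunction has
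$\delta(f)\ge\frac12(\mu-2)$.
\end{lemma}

\begin{proof}
We may assume $\mu\ge3$. Put $k=\lceil\frac12(\mu-2)\rceil$, so that
$\mu\ge2k+1$, and fix $p\in T$. By \eqref{taylor}, vanishing to order at least $k$
at $p$ imposes at most $2k-1$ linear conditions on the eigenspace. So there is a
$2$-plane $\Pi$ of solutions which all do so. It suffices to find $0\neq f\in\Pi$
which vanishes to order greater than $k$ at $p$, or has a singular zero other
than $p$.

Suppose there is none. Then $\Pi$ has a basis $f_1,f_2$ with leading terms
$\Real z^k$ and $\Imag z^k$. Consider the $1$-form
\[
\omega=f_1\,df_2-f_2\,df_1.
\]
Its leading term at $p$ is $kr^{2k-2}(x\,dy-y\,dx)$, so $p$ is an isolated zero of
index $+1$. Let $q$ be another zero of $\omega$. The function
$f_1(q)f_2-f_2(q)f_1\in\Pi$ vanishes at $q$ together with its differential, so it
is identically zero. Thus $f_1(q)=f_2(q)=0$. The differentials $df_1,df_2$ are
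independent at $q$, since otherwise $q$ would be a singular zero of an element of
$\Pi$. In the local coordinates $(f_1,f_2)$ we see that $\omega$ has index $+1$ at
$q$ too. The sum of the indices is therefore positive, whereas $\chi(T)=0$. This
contradicts the Poincar\'e--Hopf theorem.
\end{proof}

\subsection{Singular zeros and index}

\begin{prop}\label{prop:index}
Let $N$ be the number of eigenvalues in $(0,\lambda)$. Then every
$\lambda$-eigenfunction satisfies $\delta(f)\le N+2$.
\end{prop}

\begin{proof}
We may assume $\delta(f)\ge1$. Let $H$ be the space of meromorphic functions on
$T$ whose only poles are at the singular zeros $p$ of $f$, with order at most
$k_p-1$. Since $T$ is a torus, $\dim_\C H=\delta(f)$. For $h\in H$ the functions
$hf$ and $hf_z$ are bounded.

Away from the singular zeros, $|\nabla f|^2-\lambda f^2=-\frac12\Delta(f^2)$ and
$|\nabla h|^2=-\frac12\Delta|h|^2$. Green's formula therefore gives
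\begin{equation}\label{green}
\int|h|^2\big(|\nabla f|^2-\lambda f^2\big)=\int f^2|\nabla h|^2.
\end{equation}
The singular zeros contribute nothing, because $|h|^2\nabla(f^2)$ and
$f^2\nabla|h|^2$ are $O(r)$ there.

Let $\phi_1,\dots,\phi_N$ be orthonormal eigenfunctions for the eigenvalues in
$(0,\lambda)$. Impose on $h$ the $N+1$ linear conditions
\[
\int hf_z\,dx\,dy=0,\qquad \int hf\phi_j=0\quad(1\le j\le N).
\]
It is enough to show that they force $h$ to be constant, for then
$\delta(f)-(N+1)\le1$.

By the first condition and Fourier series, there is a function $w\in H^1(T,\C)$
with $w_z=hf_z$ and $\int w=0$. Applying $\partial_{\bar z}$ gives
\[
\Delta w=\lambda hf.
\]
This holds weakly across the singular zeros, since $hf_z$ is bounded. By the
remaining conditions, $w$ is orthogonal to every $\phi_j$. So only eigenvalues
$\ge\lambda$ occur in the expansion of $w$, and
\[
\int|h|^2|\nabla f|^2=4\int|w_z|^2\,dx\,dy=\int|\nabla w|^2
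\le\frac1\lambda\int|\Delta w|^2=\lambda\int|h|^2f^2.
\]
By \eqref{green}, $h$ is constant.
\end{proof}

\subsection{Singular zeros and area}

\begin{prop}[cf.\ Dong \cite{dong}]\label{prop:area}
If $K\le\frac12\lambda$, then every $\lambda$-eigenfunction satisfies
$4\pi\,\delta(f)\le\lambda\Area(T)$.
\end{prop}

\begin{proof}
Put $P=|\nabla f|^2+\frac12\lambda f^2$, which vanishes only at the singular
zeros. Let $B=\Hess f+\frac12\lambda fg$ be the trace-free Hessian. Then
$\nabla P=2B(\nabla f)$, and the Ricci identity gives
$\Div B=(K-\frac12\lambda)\,df$. A trace-free symmetric $2\times2$ matrix
satisfies $B^2=\frac12|B|^2I$. Hence
\[
|\nabla P|^2=2|B|^2|\nabla f|^2,\qquad
\Delta P=(\lambda-2K)|\nabla f|^2-2|B|^2.
\]
Since $|\nabla f|^2\le P$, wherever $P>0$ we have
\[
\Delta\log P=(\lambda-2K)\frac{|\nabla f|^2}{P}
-\frac{2|B|^2}{P}\Big(1-\frac{|\nabla f|^2}{P}\Big)\le\lambda-2K.
\]
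At a singular zero $p$, \eqref{taylor} gives $\partial_r\log P=(2k_p-2)/r+O(1)$.
Integrate over the complement of small discs about these points and let the discs
shrink. The left side tends to $4\pi\delta(f)$. By Gauss--Bonnet the right side
tends to $\lambda\Area(T)$.
\end{proof}

\section{Spectral curve genus, index and area}\label{sec:genus}

\subsection{Spectral curves}
Composing $F$ with the Hopf map gives a minimal Lagrangian torus
$\varphi:T\to\CP^2$. McIntosh shows that such a map, with a base point, is
determined up to congruence by spectral data, and determines these data. They
consist of a curve $X$ of genus $2d$, carrying a function of degree three and an
involution, and of a line bundle on $X$. The line bundle is free to move in a
real $d$-dimensional Prym torus, and the periodicity conditions do not involve
it. We use this in the following form.

\begin{theorem}[McIntosh {\cite[Thm 1]{mcintosh}}; see also
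{\cite[\S\S1--2]{carberry}}]\label{thm:mcintosh}
If $\varphi$ has spectral curve genus $2d$, then $\varphi=\varphi_0$ belongs to a
smooth family of conformal minimal Lagrangian immersions $\varphi_t:T\to\CP^2$,
with $t$ in a ball $D\subset\R^d$. For each $t$, only finitely many $t'$ satisfy
$\varphi_{t'}\in\Un(3)\cdot\varphi_t$.
\end{theorem}

\noindent
Here the $\varphi_t$ are compared as maps, so translations of $T$ are included
among the $d$ parameters. The next lemma is the parameter count of
\cite{haskins}, written out in full.

\begin{lemma}\label{lem:mult}
If the spectral curve genus is $2d$, then $m\ge d+6$.
\end{lemma}

\begin{proof}
Lift the $\varphi_t$ horizontally to minimal Legendrian immersions
$F_t:\C\to S^5$, smoothly in $t$ and with $F_0=F$. Translation by a period of $T$
multiplies $F_t$ by a constant. This constant is a cube root of unity, because
$\det U$ is constant. It equals $1$ at $t=0$, hence for all $t$. So every $F_t$ is
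defined on $T$.

The map $(t,A)\mapsto AF_t$ on the $(d+9)$-manifold $D\times\Un(3)$ has finite
fibres. Its differential is therefore injective on a dense set: otherwise it
would have a nonzero kernel of constant rank on some open set, and an integral
curve of that kernel would lie in a fibre.

At a point of this dense set we have a $(d+9)$-dimensional space of variation
fields. Lemma \ref{lem:variation} maps it linearly to $E\oplus\R$, and the kernel
consists of tangent fields. These are conformal vector fields on $T$, since every
immersion in the family is conformal. So the kernel has dimension at most $2$,
and $m+1\ge d+7$ at such a point. Eigenvalues depend continuously on the metric,
so $m\ge d+6$ holds for $F$ as well.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorems \ref{thm:index} and \ref{thm:area}]
By Lemmas \ref{lem:mult} and \ref{lem:exist} there is an $f\in E$ with
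$\delta(f)\ge\frac12(d+4)$. Since $K\le1$, Propositions \ref{prop:index} and
\ref{prop:area} both apply with $\lambda=6$, and they give \eqref{chain}. Thus
\[
\lind\ge\tfrac12d,\qquad \Area(\Sigma)\ge\tfrac13(d+4)\pi.
\]
If $d\ge1$ then $m\ge7$. So $\Sigma$ is not the Clifford torus, and $\lind\ge7$
by Theorem \ref{thm:stable}. Finally, \eqref{sind} and Lemma \ref{lem:mult} give
\[
\sind\ge\lind+d-8\ge\max\{\tfrac32d-8,\ d-1\}.
\]
Both indices are integers, so the bounds may be rounded up.
\end{proof}

\section{Concluding remarks}

Lemma \ref{lem:exist} and Proposition \ref{prop:index} together give
$\mu\le2N+6$. This is Nadirashvili's bound for the torus \cite{nadir}, obtained
here for analytic metrics without examining the nodal set. It is attained by the
first eigenvalue of the Clifford torus.

The Poincar\'e--Hopf step in Lemma \ref{lem:exist} matters only for odd $\mu$.
Counting linear conditions alone gives $\delta(f)\ge\frac12(\mu-3)$, which already
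yields $\lind\ge\lfloor\frac12d\rfloor$ and
$\Area(\Sigma)\ge\frac13(d+3)\pi$.

We have not revisited the other contents of \cite{haskins}, namely Urbano's
theorem in $\CP^2$ and the estimates for explicit $S^1$-invariant tori. Nor do we
address the conjecture made there that the indices and the area grow
quadratically in $d$.

\begin{thebibliography}{99}

\bibitem{besson} G. Besson, \emph{Sur la multiplicit\'e de la premi\`ere valeur
propre des surfaces riemanniennes}, Ann. Inst. Fourier \textbf{30} (1980),
109--128.

\bibitem{carberry} E. Carberry and I. McIntosh, \emph{Minimal Lagrangian 2-tori
in $\CP^2$ come in real families of every dimension}, J. London Math. Soc.
\textbf{69} (2004), 531--544.

\bibitem{clz} Z. Chen, C.-G. Long and S. Zhang, \emph{Sharp universal bound on
the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane
domains}, arXiv:2611.39408.

\bibitem{cheng} S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math.
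Helv. \textbf{51} (1976), 43--55.

\bibitem{cly} S.-Y. Cheng, P. Li and S.-T. Yau, \emph{Heat equations on minimal
submanifolds and their applications}, Amer. J. Math. \textbf{106} (1984),
1033--1065.

\bibitem{dong} R.-T. Dong, \emph{Nodal sets of eigenfunctions on Riemann
surfaces}, J. Differential Geom. \textbf{36} (1992), 493--506.

\bibitem{ejiri} N. Ejiri and M. Micallef, \emph{Comparison between second
variation of area and second variation of energy of a minimal surface}, Adv.
Calc. Var. \textbf{1} (2008), 223--239.

\bibitem{elsoufi} A. El Soufi and S. Ilias, \emph{Immersions minimales,
premi\`ere valeur propre du laplacien et volume conforme}, Math. Ann.
\textbf{275} (1986), 257--267.

\bibitem{hl} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math.
\textbf{148} (1982), 47--157.

\bibitem{haskins} M. Haskins, \emph{The geometric complexity of special
Lagrangian $T^2$-cones}, Invent. Math. \textbf{157} (2004), 11--70.

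\bibitem{joyce} D. Joyce, \emph{Special Lagrangian submanifolds with isolated
conical singularities. II. Moduli spaces}, Ann. Global Anal. Geom. \textbf{25}
(2004), 301--352.

\bibitem{karpukhin} M. Karpukhin, \emph{Index of minimal spheres and
isoperimetric eigenvalue inequalities}, Invent. Math. \textbf{223} (2021),
335--377.

\bibitem{loy} G. Ludden, M. Okumura and K. Yano, \emph{A totally real surface in
$\CP^2$ that is not totally geodesic}, Proc. Amer. Math. Soc. \textbf{53} (1975),
186--190.

\bibitem{mcintosh} I. McIntosh, \emph{Special Lagrangian cones in $\C^3$ and
primitive harmonic maps}, J. London Math. Soc. \textbf{67} (2003), 769--789.

\bibitem{montiel} S. Montiel and A. Ros, \emph{Minimal immersions of surfaces by
the first eigenfunctions and conformal area}, Invent. Math. \textbf{83} (1986),
153--166.

\bibitem{nadir} N. Nadirashvili, \emph{Multiple eigenvalues of the Laplace
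operator}, Math. USSR-Sb. \textbf{61} (1988), 225--238.

\bibitem{simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{yangyau} P. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of
compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa
\textbf{7} (1980), 55--63.

\end{thebibliography}

\end{document}
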